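\documentclass[12pt,a4paper]{scrartcl}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setlist[enumerate]{label=(\roman*)}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\bA}{\mathbf A}\newcommand{\bE}{\mathbf E}\newcommand{\bB}{\mathbf B}
\newcommand{\bb}{\mathbf b}\newcommand{\be}{\mathbf e}
\newcommand{\bV}{\mathbf V}\newcommand{\bW}{\mathbf W}\newcommand{\bY}{\mathbf Y}
\newcommand{\R}{\mathbb R}\newcommand{\V}{\mathcal V}
\DeclareMathOperator{\dv}{div}\DeclareMathOperator{\curl}{curl}

\title{Black Hole Discharge and Hawking Noise in the Zero Mass Limit of the Proca Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
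We study the zero mass limit of the classical and quantum Proca field outside a black hole, uniformly in time. A black hole has a conserved electric charge when $m=0$, but supports no static Proca field when $m>0$. We determine how these two facts fit together. On every subextremal Kerr spacetime, and on static spacetimes with any number of non-degenerate horizons, the charge obeys a Langevin equation on the time scale $m^{-2}$, with an error $O(m^{1/2})$ for all times and without symmetry assumptions on the field. A Kerr black hole discharges at the rate $m^2r_+$. In the quantum theory, for all families of states that are uniformly regular across the horizon, quasi-free or not, the charge converges to a classical Ornstein--Uhlenbeck process driven by noise at the Hawking temperature. Its equilibrium variance is the one predicted by the Bekenstein--Hawking entropy.

We also include the back reaction in spherical symmetry. Under the Einstein--Proca equations, subextremal Reissner--Nordstr\"om data move through the Reissner--Nordstr\"om family at constant mass towards Schwarzschild, following an explicit equation for all advanced times as $m\to0$.
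\end{abstract}

\section{Introduction}

Experiments can only bound the mass $m$ of the photon, so one would like to know in what sense Proca's theory approaches Maxwell's as $m\to0$. Schambach and Sanders \cite{SS} studied this question on globally hyperbolic spacetimes. They showed that the observables which survive the limit are those of the formulation of electromagnetism in \cite{SDH}, where the electric fluxes of Gauss' law are conserved and central. They left open the behaviour of quantum states, on which they expected the limiting dynamics to depend.

The problem is most acute in the presence of a black hole. For $m=0$ the flux through the horizon is a conserved charge. For any $m>0$, Bekenstein's theorem \cite{Bek} excludes a static exterior field. The charge should therefore disappear, at a rate that tends to zero with $m$. Coleman, Preskill and Wilczek \cite{CPW} stated that the lifetime is set by the mass of the field, and Pawl \cite{Pawl} argued that it is of order $m^{-1}$. Mirbabayi and Gruzinov \cite{MG} found instead a spherically symmetric mode on Schwarzschild spacetime with decay rate $2Mm^2$, using numerics and a quasi-stationary approximation. They noted that this approximation gives $m^2r_+$ for a Reissner--Nordstr\"om black hole. There are also numerical evolutions of the Einstein--Proca system \cite{ZWC}, and, at fixed mass, decay results \cite{Gun} and constructions of Hadamard states \cite{MMV,Few}. We know of no proof of a discharge law, and of no quantum version of one. Both require estimates that hold uniformly in $m$ for times of order $m^{-2}$. We obtain three results of this kind.

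Firstly, consider a Kerr black hole, or a static spacetime with horizons $S_1,\dots,S_n$. Let $|S_i|$ be the areas, let $\Phi$ be the inverse capacitance matrix of the horizons, and put $\Gamma_{ij}=|S_i|\Phi_{ij}$. For initial data of bounded energy that are regular at the horizons, the vector of charges satisfies
\begin{equation}
\sup_{t\ge0}\big|Q(t)-e^{-m^2\Gamma t}Q(0)\big|=O(m^{1/2})
\end{equation}
(Theorem \ref{thm:classical}). For Kerr, $\Gamma=r_+$ for all $|a|<M$. In particular the charge is still intact at times of order $m^{-1}$.

Secondly, the quantum charge does not relax to zero. As a function of $\tau=m^2t$ it converges in distribution to the solution of
\begin{equation}\label{eq:OU}
d\mathsf q_i=-(\Gamma\mathsf q)_i\,d\tau+\sqrt{2T_i|S_i|}\;d\mathsf w_i ,
\end{equation}
where the $\mathsf w_i$ are independent Brownian motions and the $T_i$ are the Hawking temperatures (Theorem \ref{thm:quantum}). The states need not be thermal, stationary or quasi-free. The temperature and the Gaussian statistics both follow from a short distance bound on the initial two-point function. Thus the label of the superselection sectors of Maxwell's theory becomes a Markov process.

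Thirdly, the discharge law holds for the non-linear Einstein--Proca equations with Reissner--Nordstr\"om initial data of any subextremal charge (Theorem \ref{thm:nonlinear}).

Several earlier ideas enter. Our picture is that of a capacitor attached to a transmission line, as in Nyquist's treatment of thermal noise \cite{Nyq}. The resistive behaviour of horizons is familiar from \cite{Dam,KSS}, and a fluctuation-dissipation relation for black holes was proposed in \cite{CS}. Charge fluctuations caused by charged particles were studied in \cite{Page,Sch}. The temperature comes from the short distance behaviour of the state, as in \cite{FH}. On Kerr spacetime we strengthen an energy inequality of Prabhu and Wald \cite{PW}, and in the non-linear problem we use the red-shift as in \cite{DR}.

Section \ref{sec:field} describes the field at fixed mass. Section \ref{sec:limit} derives an approximate Langevin equation and proves the three results, and Section \ref{sec:concl} discusses their scope. Technical lemmas are proved in two appendices.

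Our conventions are as follows. The signature is $(-,+,+,+)$ and $c=\hbar=G=1$. Proca's equation is $(\delta d+m^2)A=0$, and we refer to \cite[Section 2]{SS} for its Cauchy problem and its quantization. Charges are in Heaviside--Lorentz units, except in Section \ref{sec:back}. The symbols $\nabla,\dv,\curl$, and integrals without a measure, refer to the metric $h$ of a Cauchy surface. The mass $m>0$ is always sufficiently small. Constants $C,c>0$ and those in $O(\cdot)$ are independent of $m$, of time and of the solution. We write $\|\cdot\|_2$ for unweighted $L^2$-norms.

\section{The Proca field outside a black hole}\label{sec:field}

\subsection{The classical Proca field}

\begin{definition}\label{def:bh}
A \emph{black hole exterior} is a spacetime $\R\times\Sigma$ of one of two kinds.
\begin{enumerate}
\item \emph{Static:} $g=-N^2dt^2+h$ with $N>0$. Here $\Sigma$ is the interior of a connected oriented three-manifold $\overline\Sigma$ with compact boundary components $S_1,\dots,S_n$. Outside a compact set, $\overline\Sigma$ is the exterior of a ball in $\R^3$, where the $k$-th derivatives of $h_{ij}-\delta_{ij}$ and $N-1$ are $O(r^{-1-k})$, $k\ge0$. On the double $\widetilde\Sigma$ of $\overline\Sigma$, $h$ extends to a smooth even metric and $N$ to a smooth odd function. On $S_i$, $|\nabla N|$ is a constant $\kappa_i>0$. No field equation is imposed on $g$.
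\item \emph{Kerr:} $|a|<M$, $r>r_+$, and $g=-N^2dt^2+\rho^2(\Delta^{-1}dr^2+d\vartheta^2)+X(d\varphi-\Omega\,dt)^2$, where $r_\pm=M\pm\sqrt{M^2-a^2}$, $\Delta=(r-r_+)(r-r_-)$, $\rho^2=r^2+a^2\cos^2\vartheta$ and
\[
\Pi=(r^2+a^2)^2-a^2\Delta\sin^2\vartheta,\quad N^2=\frac{\rho^2\Delta}{\Pi},\quad X=\frac{\Pi\sin^2\vartheta}{\rho^2},\quad\Omega=\frac{2Mar}{\Pi}.
\]
\end{enumerate}
\end{definition}

These spacetimes are globally hyperbolic. In case (ii), $(\Sigma,h,N)$ has all the properties listed in (i), with $\pm\sqrt{r-r_+}$ as a coordinate on the double, $n=1$, $|S|=4\pi(r_+^2+a^2)$ and $\kappa=2\pi(r_+-r_-)/|S|$. The Hawking temperatures are $T_i=\kappa_i/2\pi$.

In case (ii) we put $Z=\partial_\varphi$ and $K\bA=(\bA\cdot Z)\nabla\Omega$ for vector fields $\bA$, and we call an object \emph{symmetric} if it is invariant under $Z$. As $\Omega$ is constant on the horizon, $|K|\le CNr^{-3}$. In case (i) we put $K=0$ and call every object symmetric.

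Let $x$ be the signed distance to $S_i$ on disjoint collars $|x|<2x_0$, and let $\nu=\partial_x$. For $x>0$ we use the tortoise coordinate $y=\kappa_i^{-1}\log(x/x_0)$. Then
\begin{equation}\label{eq:collar}
N=\kappa_ix\,(1+O(x)),\qquad d\mathrm{vol}=\varrho\,dx\,dS,\quad\varrho=1+O(x),
\end{equation}
so $N^{-1}d\mathrm{vol}$ is comparable to $dy\,dS$. We fix a smooth function $\chi_i$ on $\overline\Sigma$ which depends only on $x$, is supported in the $i$-th collar and equals $1$ for $x\le x_0$.

The data of a solution at time $t$ are the pull-back $\bA$ of $A$ and the electric field $\bE=-\iota_{\mathfrak n}dA$, with $\mathfrak n$ the future unit normal. We record a \emph{datum} $(\bA,\bE)$ as
\begin{equation}
u=(\bE,\bB,p,\bb)=(\bE,\ \curl\bA,\ m^{-1}\dv\bE,\ m\bA),\qquad\|u\|^2=\int_\Sigma N|u|^2 .
\end{equation}
The normal component of Proca's equation says that $p=mA(\mathfrak n)$. For symmetric solutions, with $\be=N\bE+K\bA$, the other components and the definition of $\bE$ give
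\begin{equation}\label{eq:evol}
\begin{aligned}
\partial_t\bE&=\curl(N\bB)+mN\bb+K^T\bE, &\qquad \partial_t\bB&=-\curl\be,\\
\partial_t\bb&=\nabla(Np)-m\be, & \partial_tp&=\dv(N\bb).
\end{aligned}
\end{equation}
The terms containing $K$ are the Lie derivatives along the shift $-\Omega Z$. The energy $\|u\|^2+2\int\bE\cdot K\bA$ is conserved. In spite of the ergoregion it is coercive, as we prove in Appendix \ref{app:energy}:

\begin{lemma}[Energy estimate]\label{lem:energy}
There is a $\lambda<1$ such that all symmetric, smooth, compactly supported data on $\Sigma$ satisfy
\begin{equation}\label{eq:energy}
\int N^{-1}|K\bA|^2\le\lambda^2\int N|\bB|^2 .
\end{equation}
Consequently $\int N^{-1}|\be|^2\le C\|u\|^2$, and $\|u(t)\|\le C\|u(0)\|$ for all $t$ and $m$.
\end{lemma}

An \emph{observable in $\Sigma$} is a functional $\ell(u)=\int f\cdot u$ on data, where the \emph{test section} $f$ is real, smooth and compactly supported in $\Sigma$. Its norm is $\|\ell\|_*=\sup|\ell(u)|/\|u\|$, and
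\begin{equation}\label{eq:CS}
\|\ell\|_*^2\le\int N^{-1}|f|^2 .
\end{equation}
By Lemma \ref{lem:density} the supremum may be taken over smooth, compactly supported data. If $\ell$ is symmetric, averaging over the flow of $Z$ shows that symmetric data suffice. By global hyperbolicity $\ell(t):u(0)\mapsto\ell(u(t))$ is again an observable in $\Sigma$, and we write $\dot\ell$ for its derivative at $t=0$.

The \emph{charge} of the $i$-th horizon is the symmetric observable
\begin{equation}
Q_i=-\int\bE\cdot\nabla\chi_i ,
\end{equation}
an average of the outward flux over surfaces around $S_i$. Another choice of $\chi_i$ changes it by $O(m)$ in norm. By \eqref{eq:evol} and Lemma \ref{lem:energy},
\begin{equation}\label{eq:Qdot}
\|Q_i(t)\|_*\le C,\qquad\|\dot Q_i(t)\|_*\le Cm .
\end{equation}

\begin{lemma}[Coulomb fields]\label{lem:coulomb}
There are symmetric fields $\bA_i$, $\bB_i=\curl\bA_i$, $\bE_i$ and $\phi_i$, $i=1,\dots,n$, smooth on $\overline\Sigma$, such that
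\begin{equation}\label{eq:coulomb}
\dv\bE_i=0,\qquad N\bE_i+K\bA_i=-\nabla\phi_i,\qquad\curl(N\bB_i)+K^T\bE_i=0 .
\end{equation}
The flux of $\bE_i$ through $S_j$ is $\delta_{ij}$. At infinity $\phi_i=O(r^{-1})$ and $\bA_i,\bB_i,\bE_i=O(r^{-2})$. On $S_j$, $\phi_i$ is a constant $\Phi_{ij}$, and $\Phi$ is a positive definite matrix with $\Phi^T=\Phi$.
\end{lemma}
\begin{proof}
The static case is treated in Appendix \ref{app:lemmas}. On Kerr spacetime we take the well-known solution $A=-\frac{r}{4\pi\rho^2}(dt-a\sin^2\vartheta\,d\varphi)$ of Maxwell's equations, which has unit flux. For a stationary symmetric potential these equations are \eqref{eq:coulomb}, with
\[
\phi=-A(\partial_t+\Omega Z)=\frac{r(r^2+a^2)}{4\pi\Pi}.
\]
On the horizon this equals $\Phi=r_+/|S|$. Both $\phi$ and $\Omega$ differ from a constant by $r-r_+$ times a smooth function, so $\bE=-N^{-1}(\nabla\phi+K\bA)$ is smooth on $\overline\Sigma$.
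\end{proof}

We define the \emph{discharge matrix} by $\Gamma_{ij}=|S_i|\Phi_{ij}$. It is similar to a positive definite matrix, so $|e^{-\Gamma\tau}|\le Ce^{-c\tau}$ for $\tau\ge0$. For Kerr, $\Gamma=r_+$.

\subsection{The quantum Proca field}

A state has to be regular across the horizon, so we use the algebra of initial data on the whole of $\widetilde\Sigma$. For a test section $f$ on $\widetilde\Sigma$ let $\Psi(f)$ be the quantized functional $\int f\cdot u$. The momentum conjugate to $\bA$ is $-\bE$, so the commutation relations are
\begin{equation}\label{eq:CCR}
\begin{gathered}
[\Psi(f),\Psi(f')]=i\langle f,D_mf'\rangle,\\
D_m(\bE,\bB,p,\bb)=(\curl\bB+m\bb,\ -\curl\bE,\ \dv\bb,\ \nabla p-m\bE).
\end{gathered}
\end{equation}
Here $\langle\cdot,\cdot\rangle$ is the unweighted inner product, and $D_m$ acts on arbitrary sections. Every $D_mf$ satisfies the constraints $\dv\bE=mp$ and $\curl\bb=m\bB$, so it is a datum. As a formally skew-adjoint first order operator with bounded symbol on a complete manifold, $D_m$ is essentially skew-adjoint on test sections \cite{Che}. We put
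\begin{equation}
\V_m(f)=\tfrac12\langle f,|D_m|f\rangle .
\end{equation}
This is the variance of $\Psi(f)$ in the instantaneous vacuum, the ground state of $\frac12\int_{\widetilde\Sigma}|u|^2$.

\begin{definition}[Uniformly regular states]\label{def:regular}
Let $\omega_m$ be regular states on the Weyl algebras of \eqref{eq:CCR}, whose GNS vectors $\xi_m$ lie in the domains of all $\Psi(f)$. We call the family \emph{uniformly regular} if there is a $C_0$ such that, for all $m$ and $f$,
\begin{equation}\label{eq:regular}
\|\Psi(f)\xi_m\|\le\V_m(f)^{1/2}+C_0\|f\|_2 .
\end{equation}
\end{definition}

This says that the leading singularity of the two-point function is no larger than that of the vacuum. It is a version of the leading order of the Hadamard condition, made uniform in $m$ and at infinity. It holds for the instantaneous vacuum. It holds for the corresponding thermal states of bounded temperature $T$, because $\frac k2\coth\frac k{2T}\le\frac k2+T$. It holds for all density matrices of bounded instantaneous energy in the corresponding Fock space, by the usual bound of annihilation operators by the energy. It is also preserved under shifts by classical data with bounded $\|u\|_2$, such as Coulomb fields.

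The next lemma turns classical estimates into quantum ones.

\begin{lemma}\label{lem:transfer}
For a uniformly regular family and any symmetric observable $\ell$ in $\Sigma$,
\[
\|\ell\,\xi_m\|\le C\big(\|\ell\|_*+\|\dot\ell\|_*\big).
\]
\end{lemma}
\begin{proof}
The test sections $(\nabla\chi,\alpha,m\chi,-m^{-1}\curl\alpha)$, with $\chi$ and $\alpha$ compactly supported in $\Sigma$, represent the zero observable. Their annihilator in $L^2(N\,d\mathrm{vol})$ consists exactly of the data of finite norm, with derivatives taken in the weak sense. By duality and averaging, $\ell=\Psi(f)$ for a symmetric test section $f$ in $\Sigma$ with
\begin{equation}\label{eq:t1}
\int N^{-1}|f|^2\le2\|\ell\|_*^2 .
\end{equation}
Equation \eqref{eq:evol} reads $\partial_tu=D_m(Nu)+(K^T\bE,-\curl K\bA,0,-K\bb)$. The last term has norm at most $C\|u\|$, because $\curl K\bA=\nabla(\bA\cdot Z)\times\nabla\Omega$ and $|\nabla(\bA\cdot Z)|=|\bB\times Z|$ for symmetric $\bA$. For the datum $u=D_mf$ we get $\dot\ell(u)=-\|u\|^2+O(\|\ell\|_*\|u\|)$. Hence
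\begin{equation}\label{eq:t2}
\int N|D_mf|^2\le C\big(\|\ell\|_*+\|\dot\ell\|_*\big)^2 .
\end{equation}
By the spectral theorem,
\[
\pi\V_m(f)=\int_0^\infty\Big\langle f,\frac{|D_m|^2}{1+s^2|D_m|^2}f\Big\rangle ds=\int_0^\infty\min_{f_1}\Big(s^{-2}\|f-f_1\|_2^2+\|D_mf_1\|_2^2\Big)ds .
\]
Take $f_1=\zeta(N/s)f$, with $\zeta$ smooth, $\zeta=0$ on $(-\infty,1]$ and $\zeta=1$ on $[2,\infty)$. As $\nabla N$ is bounded, the integrand is at most $Cs^{-2}\int_{N<2s}|f|^2+C\int_{N>s}|D_mf|^2$. Therefore
\[
\V_m(f)\le C\int\big(N^{-1}|f|^2+N|D_mf|^2\big).
\]
Since $N$ is bounded, the claim follows from \eqref{eq:regular}, \eqref{eq:t1} and \eqref{eq:t2}.
\end{proof}

\section{The zero mass limit at late times}\label{sec:limit}

\subsection{A Langevin equation for the charge}

Close to a horizon, $(p,\bb)$ behaves like the gradient of a massless scalar field. Its outgoing part is measured by
\begin{equation}
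J_j(\gamma)=\int_{\text{collar }j}\gamma(y)\,(p-\bb\cdot\nu),\qquad\gamma\in C_0^\infty(-\infty,0).
\end{equation}
Norms of $\gamma$ refer to the measure $dy$. By \eqref{eq:CS}, $\|J_j(\gamma)\|_*\le C\|\gamma\|_2$.

\begin{lemma}\label{lem:transport}
If $\gamma$ is supported in $y\le y_0<0$, then $\|\dot J_j(\gamma)-J_j(\gamma')\|_*\le Ce^{\kappa_jy_0}(\|\gamma\|_2+\|\gamma'\|_2)$.
\end{lemma}
\begin{proof}
Integrating by parts in \eqref{eq:evol} gives
\[
\dot J_j(\gamma)=\int\frac{N}{\kappa_jx}\gamma'\,(p-\bb\cdot\nu)+\int\gamma\,\big(Np\dv\nu+(mN\bE+K\bb)\cdot\nu\big).
\]
By \eqref{eq:collar}, the difference from $J_j(\gamma')$ has a test section bounded by $Cx(|\gamma|+|\gamma'|)$. Now apply \eqref{eq:CS}.
\end{proof}

Fix a smooth non-decreasing function $\theta_0$ which is $0$ on $(-\infty,-2]$ and $1$ on $[-1,\infty)$, and put $\eta(y)=m\theta_0'(my)$. For $t\ge0$ define a matrix-valued function and a vector of observables at time zero by
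\begin{equation}\label{eq:noise}
\gamma_t(y)=m\int_0^te^{-m^2\Gamma(t-s)}\eta(y+s)\,ds,\qquad\Xi_i[t]=-\sum_jJ_j\big((\gamma_t)_{ij}\big).
\end{equation}
Since $\|\eta\|_1=1$ and $\|\eta'\|_1\le Cm$, Young's inequality gives
\begin{equation}\label{eq:gamma}
\|\gamma_t\|_2\le C,\qquad\|\gamma_t'\|_2\le Cm,\qquad\operatorname{supp}\gamma_t\subset(-\infty,-1/m].
\end{equation}
Thus $\Xi[t]$ depends only on the initial data within a distance $Ce^{-c/m}$ of the horizons.

\begin{theorem}[Langevin equation]\label{thm:langevin}
On every black hole exterior,
\begin{equation}\label{eq:langevin}
Q(t)=e^{-m^2\Gamma t}Q(0)+\Xi[t]+R[t],
\end{equation}
where $\|R[t]\|_*\le Cm^{1/2}$ and $\|\dot R[t]\|_*\le Cm$ for all $t\ge0$. Here the dot is applied to the observable $R[t]$ at fixed $t$.
\end{theorem}
\begin{proof}
The bound on $\dot R[t]$ follows from \eqref{eq:Qdot}, \eqref{eq:gamma} and Lemma \ref{lem:transport}. As $R[t]$ is symmetric, it remains to estimate it on a symmetric, smooth, compactly supported datum with $\|u(0)\|=1$. Then $\|u(t)\|\le C$ for all $t$.

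Let $\theta=\theta_0(my)$ on the collars and $\theta=1$ elsewhere in $\Sigma$. By \eqref{eq:collar},
\begin{equation}\label{eq:theta}
\int N|\nabla\theta|^2\le Cm,\qquad\int_{\text{collars}\,\cap\,\operatorname{supp}\theta}N^{-1}\le\frac Cm,\qquad\int N(1-\theta)^2\le Ce^{-c/m}.
\end{equation}

\emph{Step 1: the current through the horizon.} Put $Q_i^\theta=\int_{\text{collar }i}\bE\cdot\nabla\theta$. From $\dv\bE=mp$, \eqref{eq:theta} and \eqref{eq:evol} we find
\begin{equation}\label{eq:s1}
\begin{aligned}
Q_i^\theta-Q_i&=-m\int_{\text{collar }i}(\theta+\chi_i-1)\,p=O(m^{1/2}),\\
\partial_tQ_i^\theta&=m\int_{\text{collar }i}\eta\,\bb\cdot\nu+O(e^{-c/m}).
\end{aligned}
\end{equation}

\emph{Step 2: the potential of the horizon.} We claim that
\begin{equation}\label{eq:s2}
-\int\nabla\phi_i\cdot\bE=(\Phi Q)_i+O(m^{1/2}).
\end{equation}
The error is $-\int\nabla\psi\cdot\bE$, where $\psi=\phi_i-\sum_j\Phi_{ij}\chi_j$ vanishes on the horizons. Let $\zeta$ be $1$ inside $r=1/m$ and $0$ outside $r=2/m$, with $|\nabla\zeta|\le Cm$. Then
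\[
-\int\nabla\psi\cdot\bE=m\int\zeta\psi\,p-\int\nabla\big((1-\zeta)\psi\big)\cdot\bE .
\]
Since $\psi=O(r^{-1})$ and $\nabla\psi=O(r^{-2})$, both terms are $O(m^{1/2})$.

\emph{Step 3: a corrector.} On the $j$-th collar, $\bW_j=\nu/(\varrho|S_j|)$ is divergence free and has unit flux. So $\bE_i-\delta_{ij}\bW_j$ is divergence free with zero flux, and is a curl on this collar. We can therefore choose a smooth, compactly supported field $\bV_i$ on $\overline\Sigma$, independent of $m$, such that $\bY_i=\bE_i-\curl\bV_i$ equals $\delta_{ij}\bW_j$ near each $S_j$. Define
\begin{equation}
G_i=\int\theta\,\big(\bY_i\cdot\bb+m\bV_i\cdot\bB-m\bA_i\cdot\bE\big).
\end{equation}
The coefficients are bounded and square integrable, so $G_i=O(m^{-1/2})$ by \eqref{eq:theta}. Using \eqref{eq:evol} and $\dv\bY_i=0$,
\begin{align*}
\partial_tG_i={}&-\int Np\,\bY_i\cdot\nabla\theta-m\int\big(\theta\bY_i+\curl(\theta\bV_i)\big)\cdot\be\\
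&-m\int\big(N\curl(\theta\bA_i)\cdot\bB+\theta K\bA_i\cdot\bE+m\theta N\bA_i\cdot\bb\big).
\end{align*}
By \eqref{eq:theta} and Lemma \ref{lem:energy}, the terms in which a curl falls on $\theta$ are $O(m^{3/2})$. The last term is $O(m^2)$. In the other terms with a factor $m$ we may replace $\theta$ by $1$, with an error $O(e^{-c/m})$. Their sum is then
\[
-m\int\big(\bE_i\cdot\be+N\bB_i\cdot\bB+K\bA_i\cdot\bE\big)=-m\int(N\bE_i+K\bA_i)\cdot\bE-m\int\big(K^T\bE_i+\curl(N\bB_i)\big)\cdot\bA ,
\]
which is $m\int\nabla\phi_i\cdot\bE$ by \eqref{eq:coulomb}. With \eqref{eq:s2} and the form of $\bY_i$ near the horizons we obtain
\begin{equation}\label{eq:s3}
|S_i|\,\partial_tG_i=-\int_{\text{collar }i}\eta\,p-m(\Gamma Q)_i+O(m^{3/2}).
\end{equation}

\emph{Step 4: integration.} The corrected charge $\widetilde Q_i=Q_i^\theta+m|S_i|G_i$ equals $Q_i+O(m^{1/2})$. By \eqref{eq:s1} and \eqref{eq:s3},
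\[
\partial_t\widetilde Q_i=-m^2(\Gamma\widetilde Q)_i-mJ_i(\eta)+O(m^{5/2}).
\]
For $0\le s'\le s$, Lemma \ref{lem:transport} bounds the $s'$-derivative of $J_i\big(\eta(\cdot+s-s')\big)(s')$ by $Ce^{-\kappa_i(1/m+s-s')}$. Hence
\[
J_i(\eta)(s)=J_i\big(\eta(\cdot+s)\big)(0)+O(e^{-c/m}),
\]
uniformly in $s\ge0$. Duhamel's formula now gives \eqref{eq:langevin}, because $\int_0^\infty|e^{-m^2\Gamma s}|\,ds\le Cm^{-2}$.
\end{proof}

\subsection{The classical case}

\begin{theorem}[Discharge]\label{thm:classical}
Let $u_m$ be smooth solutions of Proca's equation of mass $m$ on a black hole exterior. Suppose that $\|u_m(0)\|\le C_0$, and that $|u_m(0)|\le C_0$ pointwise on the collars. Then
\[
\sup_{t\ge0}\big|Q(t)-e^{-m^2\Gamma t}Q(0)\big|\le CC_0\,m^{1/2}.
\]
For a Kerr black hole, $Q(t)=e^{-m^2r_+t}Q(0)+O(m^{1/2})$.
\end{theorem}
\begin{proof}
The part of $\|u_m(0)\|$ in $y\le-1/m$ is at most $CC_0e^{-c/m}$. By \eqref{eq:gamma} so is $|\Xi[t]|$, and we apply Theorem \ref{thm:langevin}.
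\end{proof}

The solutions need not be symmetric. Superradiant modes on Kerr spacetime are not axisymmetric and do not affect the charge. For data $(\bA,\bE)$ that are independent of $m$, the bound on $p$ amounts to $\dv\bE=0$. This is the constraint found in \cite[Section 3.2]{SS}.

The next result shows that only the charges survive on the time scale $m^{-2}$. After a time average, the symmetric part of the field strength is the Coulomb field of the momentary charges. In the static case this is the whole field strength.

\begin{proposition}\label{prop:only}
Let $\ell=\int(f_1\cdot\bE+f_2\cdot\bB)$ be a symmetric observable in $\Sigma$, with $f_1,f_2$ independent of $m$, and let $\ell_i$ be its value on $(\bE_i,\bB_i)$. For every $w\in C_0^\infty(\R)$,
\[
\lim_{m\to0}\Big\|\int w(\tau)\Big(\ell-\sum_i\ell_iQ_i\Big)(\tau/m^2)\,d\tau\Big\|_*=0 .
\]
\end{proposition}
\begin{proof}
Let $\mathcal H$ be the closure in $L^2(N\,d\mathrm{vol})$ of the pairs $(\bE,\bB)$ coming from symmetric, smooth, compactly supported data. It is independent of $m$, and contains the Coulomb fields by Lemma \ref{lem:density}. By \eqref{eq:energy}, $K\bA$ is defined on $\mathcal H$ by continuity. The elements of $\mathcal H^*$ whose averages against $w$ tend to zero form a closed subspace, by Lemma \ref{lem:energy}. Under the average, $\partial_t$ gives a factor $m^2$. So this subspace contains
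\begin{gather*}
\int\nabla\chi\cdot\bE=-m\int\chi p,\qquad\int\bY\cdot\be=-m^{-1}\partial_t\int\bY\cdot\bb,\\
\int(N\curl\alpha\cdot\bB+K\alpha\cdot\bE)=\partial_t\int\alpha\cdot\bE-m\int N\alpha\cdot\bb,
\end{gather*}
for all symmetric, smooth, compactly supported $\chi,\bY,\alpha$ with $\dv\bY=0$. The Coulomb fields annihilate these functionals, and also $\ell-\sum_i\ell_iQ_i$. By the Hahn--Banach theorem it suffices to show that they span the annihilator of the three families.

An element of the annihilator has $\be=-\nabla\phi$, by the second family and de Rham's theorem. Since $\Phi$ is invertible, Lemma \ref{lem:dirichlet} lets us subtract Coulomb fields and a constant so that $\phi$ is a limit of test functions in the norm $(\int N^{-1}|\nabla\phi|^2)^{1/2}$. The first family then gives $\int\be\cdot\bE=0$. The third gives $\int(N|\bB|^2+K\bA\cdot\bE)=0$. Adding these and using \eqref{eq:energy} shows that $\bE=\bB=0$.
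\end{proof}

\subsubsection{Back reaction}\label{sec:back}

We now couple the field to gravity. In this subsection we use Gaussian units, so that
\[
G_{\mu\nu}=2F_{\mu\alpha}F_\nu{}^\alpha-\tfrac12g_{\mu\nu}F_{\alpha\beta}F^{\alpha\beta}+m^2(2A_\mu A_\nu-g_{\mu\nu}A_\alpha A^\alpha),\qquad F=dA,
\]
and the charge inside a sphere of area radius $r$ is $q=r^2E$. The notation below is local to this subsection.

Take the complete slice $t=0$ of the Reissner--Nordstr\"om solution with mass $M$ and charge $|q_0|<M$, with its Coulomb field and $\bA=0$. As $p$ and $\bb$ vanish, these data satisfy the Einstein--Proca constraints for every $m$. In their maximal development, label the ingoing light cones in one exterior by $v$, the tortoise coordinate of their intersection with the initial slice. Let $R(v)$ be the radius of that intersection, normalized by $R(0)=4M$, so that $4M+v/2\le R(v)\le4M+v$ for $v\ge0$. Let $r_A(v)$ be the radius of the outermost marginally trapped sphere on the cone, and $q_A(v)$ its charge.

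\begin{theorem}[Discharge with back reaction]\label{thm:nonlinear}
Let $r_+(q)=M+\sqrt{M^2-q^2}$, and let $\bar q$ solve
\[
\frac{d\bar q}{d\tau}=-r_+(\bar q)\,\bar q,\qquad\bar q(0)=q_0 .
\]
For small $m$, the solution is smooth on $r_A(v)\le r\le R(v)$ for all $v\ge0$, and
\[
\lim_{m\to0}\ \sup_{v\ge0}\Big(\big|q_A(v)-\bar q(m^2v)\big|+\big|r_A(v)-r_+(\bar q(m^2v))\big|\Big)=0 .
\]
For each $\tau_0$, the supremum over $m^2v\le\tau_0$ is $O(m)$.
\end{theorem}
\begin{proof}
\emph{Step 1: the equations.} By Raychaudhuri's equation $r$ decreases strictly along the ingoing cones, so we may write
\[
g=-e^\sigma f\,dv^2+2e^\sigma dv\,dr+r^2g_{S^2},\qquad f=e^\sigma H,\qquad H=1-2\mu/r .
\]
In spherical symmetry Proca's equation says that $m^2r^2A$ is, up to sign, the two-dimensional Hodge dual of $dq$, and that $\nabla^a(r^{-2}\nabla_aq)=m^2q/r^2$ on the $(v,r)$-plane. Let $L=\partial_v+\frac12f\partial_r$ be the outgoing null vector, and define $\zeta$ and $\beta$ by $\partial_rq=mr\zeta$ and $Lq=mr\beta$. The field equations give
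\begin{gather}
\partial_r\sigma=\frac{\zeta^2}r,\qquad\partial_r\mu=\frac{H\zeta^2}2+\frac{q^2}{2r^2},\qquad L\mu=e^{-\sigma}\beta^2+\frac{fq^2}{4r^2},\label{eq:E1}\\
\partial_r\beta=\frac{f\zeta+me^\sigma q}{2r},\qquad L\zeta+\tfrac12(\partial_rf)\zeta=\frac{2\beta+me^\sigma q}{2r},\label{eq:E2}
\end{gather}
and hence $\partial_rf=e^\sigma(2\mu r-q^2)/r^3$. At $r=R(v)$ we have $\sigma=\zeta=\beta=0$, $q=q_0$ and $\mu=M-q_0^2/2R$. The radius $r_A$ is the largest zero of $H$. A subscript $A$ denotes values there, and a prime denotes $d/dv$. Differentiating $2\mu_A=r_A$ and $q_A$ gives
\begin{equation}\label{eq:AH}
\tfrac12\big(1-q_A^2/r_A^2\big)r_A'=e^{-\sigma_A}\beta_A^2,\qquad q_A'=mr_A(\beta_A+r_A'\zeta_A).
\end{equation}
If we put $\zeta=0$ and $q=q_0$ for $r>R$, then
\begin{equation}\label{eq:mass}
M-\frac{r_A}2=\frac12\int_{r_A}^\infty\Big(H\zeta^2+\frac{q^2}{r^2}\Big)dr .
\end{equation}

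\emph{Step 2: continuation.} In double null coordinates $(u,v)$, the equations for $r$, the conformal factor, $q$ and $mA$ form a semilinear hyperbolic system whose coefficients are polynomial in $m$. We use two standard properties of it. Solutions depend smoothly on $m\ge0$ in compact regions. They can be continued as long as $\log r$, $dr$, $q$, $mA$ and the logarithm of the conformal factor stay bounded. By the first property, on $v=0$ the solution differs from Reissner--Nordstr\"om by $O(m)$, down to a radius slightly below $r_+(q_0)$. In particular $r_A(0)>M$.

Fix $|q_0|<q_1<M$, and consider an interval $[0,v_1)$ on which $r_A$ exists and
\begin{equation}\label{eq:boot}
|q_A|\le q_1,\qquad|\zeta|\le1\quad\text{for }r_A\le r\le4M .
\end{equation}
By \eqref{eq:AH} and \eqref{eq:mass}, $r_A$ is non-decreasing and $M<r_A\le2M$. For $r\ge r_A$ we have $r_A/2\le\mu\le M$, so $H\ge\frac12$ for $r\ge4M$. It follows that $\int\zeta^2dr\le C$ and $-C\le\sigma\le0$. For $r\le4M$ we have $q=q_A+O(m)$, and hence the red-shift inequality
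\begin{equation}\label{eq:red}
\partial_rf\ge c>0 .
\end{equation}
By Raychaudhuri's equation, an outgoing ray traced backwards from $r_A<r\le4M$ stays in this region until it reaches $v=0$.

If $v_1<\infty$, then $q$ is bounded, and by \eqref{eq:E2} so are $\beta$ and $\zeta$. So is $\log|\partial_ur|$, because $L\log|\partial_ur|=\frac12\partial_rf$. The conformal factor is $2e^\sigma|\partial_ur|$. The solution therefore extends beyond $v_1$. The curve $r_A$ extends too, since $\partial_rH=(r^2-q^2)/r^3>0$ on it. It thus suffices to improve \eqref{eq:boot}.

\emph{Step 3: the range $m^2v\le\tau_0$.} In this step constants may depend on $\tau_0$. We compare $q$ with the Yukawa profile $w=(1+mr)e^{-mr}$, which satisfies $w/r^2=-\partial_r(e^{-mr}/r)$ and $\int_0^\infty(1-w)r^{-2}dr=m$. Put
\begin{gather*}
\mathcal E=\frac12\int_{r_A}^\infty\Big(H\zeta^2+\frac{(q-q_Aw)^2}{r^2}\Big)dr,\qquad\epsilon(v)^2=m+\sup_{[0,v]}\mathcal E,\\
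\mathcal D=M-\frac{r_A}2-\frac{q_A^2}{2r_A}.
\end{gather*}
By \eqref{eq:mass}, $\epsilon\le C$. Integrating the first equation of \eqref{eq:E2} from $R\le Cm^{-2}$ gives
\[
|\beta|\le C\big(\epsilon+m|\log m|+mR^{1/2}\epsilon\big)\le C\epsilon .
\]
The second equation and \eqref{eq:red} give $|\zeta|\le C\epsilon$ for $r\le4M$. Hence $\int\zeta^2dr+|\sigma|\le C\epsilon^2$. An integration by parts yields
\[
\int_{r_A}^\infty\frac{qw}{r^2}dr=\frac{q_Ae^{-mr_A}}{r_A}+m\int_{r_A}^\infty e^{-mr}\zeta\,dr=\frac{q_A}{r_A}+O(m^{1/2}\epsilon).
\]
Also $\int_{r_A}^\infty w^2r^{-2}dr=r_A^{-1}+O(m)$, and $\int_{r_A}^\infty q(1-w)r^{-2}dr=O(m^{1/2}\epsilon)$ by the definition of $\mathcal E$. Together with \eqref{eq:mass} this shows
\begin{equation}\label{eq:ED}
\mathcal E=\mathcal D+O(m^{1/2}\epsilon),\qquad\int_{r_A}^R\frac{e^\sigma q}{r^2}dr=\frac{q_A}{r_A}+O(\epsilon^2+R^{-1}).
\end{equation}

The analogue of the corrector $G_i$ is $I=\int_{r_A}^R\zeta r^{-1}dr=O(\epsilon)$. The two equations \eqref{eq:E2} combine to
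\[
\partial_v\Big(\frac\zeta r\Big)+\partial_r\Big(\frac{2\beta+f\zeta}{2r}\Big)=\frac{me^\sigma q}{r^2}.
\]
Integrating over $[r_A,R]$ and using \eqref{eq:ED}, we find
\begin{equation}\label{eq:ohm}
m(\beta_A+mq_A)=mr_AI'+O(P),\qquad P=m^2\epsilon^2+m^2R^{-1}+m\epsilon r_A' .
\end{equation}
As $r_A$ is monotone and bounded, $\int_0^vP\le Cm+m^2\int_0^v\epsilon^2$. From \eqref{eq:AH}, \eqref{eq:ohm} and $\sigma\le0$ we obtain
\begin{align*}
q_A'&=-m^2r_Aq_A+mr_A^2I'+O(P),\\
\mathcal D'&\le-\beta_A^2-mq_A\beta_A+CP\le mq_A(\beta_A+mq_A)+CP\le mq_Ar_AI'+CP .
\end{align*}
We integrate the terms containing $I'$ by parts, using $m|I|(|q_A'|+r_A')\le CP$. Since $\mathcal D(0)$ and $q_A(0)-q_0$ are $O(m)$, this gives
\begin{equation}\label{eq:int}
\max\Big\{\mathcal D(v),\ \Big|q_A(v)-q_0+m^2\int_0^vr_Aq_A\Big|\Big\}\le Cm+Cm^2\int_0^v\epsilon^2 .
\end{equation}
By \eqref{eq:ED}, $\epsilon^2\le Cm+Cm^2\int_0^v\epsilon^2$, so $\epsilon^2\le Cm$ by Gronwall's inequality. Then $\mathcal D=O(m)$, which means that $r_A=r_+(q_A)+O(m)$. A second use of Gronwall's inequality, in \eqref{eq:int}, gives $q_A(v)=\bar q(m^2v)+O(m)$. As $|\bar q|\le|q_0|$ and $|\zeta|\le Cm^{1/2}$ for $r\le4M$, this improves \eqref{eq:boot}.

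\emph{Step 4: the range $v\ge v_0=\tau_0/m^2$.} Let $\delta=M-r_A(v_0)/2$. Since $\bar q(\tau)\to0$, we can make $\delta$ as small as we wish, by choosing first $\tau_0$ large and then $m$ small. For $v\ge v_0$ and $r\ge r_A$ we have $M-\delta\le\mu\le M$. By \eqref{eq:E1}, $\int q^2r^{-2}dr\le2\delta$ on each ingoing cone and $\int\beta^2dv\le\delta$ along each outgoing ray. Using $q=q_A+O(m)$ for $r\le4M$, together with \eqref{eq:E2} and \eqref{eq:red}, we find
\[
|q_A|\le C(\delta^{1/2}+m),\qquad\sup_{r\le4M}|\zeta(v)|\le\sup_{r\le4M}|\zeta(v_0)|+C(\delta^{1/2}+m),
\]
where $C$ is now independent of $\tau_0$. This improves \eqref{eq:boot} for all $v$. It also shows that $q_A$ and $2M-r_A$ are uniformly small for $v\ge v_0$, as are $\bar q$ and $2M-r_+(\bar q)$.
\end{proof}

\subsection{The quantum case}

The term $\Xi[t]$ is negligible for regular classical data. In the quantum theory it is not, because the field fluctuates at arbitrarily short distances from the horizon. We first compute its variance in the instantaneous vacuum.

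\begin{lemma}[Hawking temperature]\label{lem:hawking}
Let $\gamma_1,\dots,\gamma_n$ be test functions supported in $y\le-1/m$, with $\|\gamma_j\|_2\le C$ and $\|\gamma_j'\|_2\le Cm$. Let $f$ be the test section which equals $\gamma_j(y)\,(0,0,1,-\nu)$ on the $j$-th collar in $\Sigma$, so that $\Psi(f)=\sum_jJ_j(\gamma_j)$. Then
\[
\|f\|_2=O(e^{-c/m}),\qquad\V_m(f)=\sum_j2T_j|S_j|\,\|\gamma_j\|_2^2+O(m).
\]
\end{lemma}
\begin{proof}
The first claim follows from $dx=\kappa_jx\,dy$. Put $F_j(x)=\gamma_j(y)$ for $x>0$ and $F_j=0$ for $x\le0$. For $|s|\le m$ let $f_s$ be the section given by $F_j(x-s)\,(0,0,1,-\nu)$. From \eqref{eq:CCR}, $|D_mf_s-\partial_sf_s|\le C|f_s|$, so $\|e^{sD_m}f-f_s\|_2\le C|s|\,\|f\|_2$. By the spectral theorem,
\[
\V_m(f)=\frac1{4\pi}\int_\R\|e^{sD_m}f-f\|_2^2\,\frac{ds}{s^2}.
\]
The range $|s|>m$ contributes $O(m^{-1}\|f\|_2^2)$. For $|s|\le m$ we replace $e^{sD_m}f$ by $f_s$, using the triangle inequality in $L^2(ds/s^2)$, and we note that $\varrho=1+O(m)$ on the supports. We then restore the range $|s|>m$, with the same error as before. The result is
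\[
\V_m(f)^{1/2}=(1+O(m))\Big(\sum_j\frac{|S_j|}{2\pi}\iint_{\R^2}\frac{(F_j(x)-F_j(x'))^2}{(x-x')^2}\,dx\,dx'\Big)^{1/2}+O(e^{-c/m}).
\]
Pairs of points on opposite sides of the horizon contribute
\[
2\int_0^\infty F_j^2\,\frac{dx}x=2\kappa_j\|\gamma_j\|_2^2
\]
to the double integral. Pairs with $x,x'>0$ contribute
\[
\iint\frac{\kappa_j^2\,(\gamma_j(y)-\gamma_j(y'))^2}{4\sinh^2(\kappa_j(y-y')/2)}\,dy\,dy'\le C\|\gamma_j'\|_2^2=O(m^2).
\]
Since $\kappa_j/\pi=2T_j$, the claim follows.
\end{proof}

On such test sections the bound \eqref{eq:regular} almost saturates the uncertainty relation. This forces Gaussian statistics, whatever the state.

\begin{lemma}\label{lem:gauss}
Let $\omega_m$ be uniformly regular. Let $f_0$ and $f$ be test sections with disjoint supports, such that $\|D_mf_0\|_2\le C$, $\V_m(f)\le C$ and $\|f\|_2\le\varepsilon\le1$. Then
\[
\omega_m\big(e^{i\Psi(f_0+f)}\big)=e^{-\V_m(f)/2}\,\omega_m\big(e^{i\Psi(f_0)}\big)+O(\varepsilon^{1/2}).
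\]
\end{lemma}
\begin{proof}
Write $\V=\V_m(f)$ and $\xi=\xi_m$. Let $D_m=U|D_m|$ be the polar decomposition. The operator $U$ is real and skew-adjoint, and commutes with $D_m$. Approximating $Uf$ in the graph norm of $D_m$, we find a test section $f'$ with
\[
\|f'\|_2\le2\varepsilon,\qquad\V_m(f')=\V+O(\varepsilon),\qquad\langle f,D_mf'\rangle=-2\V+O(\varepsilon).
\]
The commutation relations hold weakly on $\xi$, by differentiating the Weyl relations. So \eqref{eq:regular} gives
\begin{equation}\label{eq:annih}
\|\Psi(f)\xi-i\Psi(f')\xi\|^2=\|\Psi(f)\xi\|^2+\|\Psi(f')\xi\|^2+\langle f,D_mf'\rangle\le C\varepsilon .
\end{equation}
For $0\le s\le1$ let $W_s=e^{i\Psi(f_0+sf)}$ and $z(s)=\langle\xi,W_s\xi\rangle$. As $\Psi(f_0)$ and $\Psi(f)$ commute,
\[
z'(s)=i\langle\xi,W_s\Psi(f)\xi\rangle=i\langle\Psi(f)\xi,W_s\xi\rangle .
\]
We insert \eqref{eq:annih} in both expressions and take their mean:
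\begin{align*}
z'(s)&=\tfrac12\big(\langle\Psi(f')\xi,W_s\xi\rangle-\langle\xi,W_s\Psi(f')\xi\rangle\big)+O(\varepsilon^{1/2})\\
&=\tfrac12\langle f_0+sf,D_mf'\rangle\,z(s)+O(\varepsilon^{1/2})=-s\V z(s)+O(\varepsilon^{1/2}).
\end{align*}
Integration from $0$ to $1$ proves the claim.
\end{proof}

The operators $Q_1(0),\dots,Q_n(0)$ commute, so they have a joint distribution in each state $\omega_m$. We can now prove our main result.

\begin{theorem}[The zero mass limit of the quantum charge]\label{thm:quantum}
Let $\omega_m$ be a uniformly regular family of states for a black hole exterior. Let $\mathsf q^{(m)}$ be the solution of \eqref{eq:OU} whose initial value is independent of the noise and is distributed like $Q(0)$ in $\omega_m$. For all $\lambda_1,\dots,\lambda_k\in\R^n$ there is a $C$ such that
\begin{equation}
\sup_{t_1,\dots,t_k\ge0}\Big|\,\omega_m\Big(e^{i\sum_l\lambda_l\cdot Q(t_l)}\Big)-\mathbb E\,e^{i\sum_l\lambda_l\cdot\mathsf q^{(m)}(m^2t_l)}\Big|\le Cm^{1/2}.
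\end{equation}
Moreover $[Q_i(t),Q_j(t')]=O(m)$, uniformly in $t$ and $t'$.
\end{theorem}
\begin{proof}
The test section $f_j=(-\nabla\chi_j,0,0,0)$ of $Q_j(0)$ has $D_mf_j=(0,0,0,m\nabla\chi_j)$. By \eqref{eq:CCR}, $[Q_i(t),Q_j(0)]$ is $i$ times the value of $Q_i(t)$ on this datum. It is $O(m)$ by \eqref{eq:Qdot}, and invariance under time translations gives the last claim.

By Theorem \ref{thm:langevin}, $\sum_l\lambda_l\cdot Q(t_l)=Y+R$, where $R=\sum_l\lambda_l\cdot R[t_l]$ and
\begin{gather*}
Y=\sum_l\lambda_l\cdot e^{-m^2\Gamma t_l}Q(0)-\sum_jJ_j(\gamma_j),\\
\gamma_j(y)=\int\psi_j(s)\,\eta(y+s)\,ds,\qquad\psi(s)=m\sum_l1_{[0,t_l]}(s)\,e^{-m^2\Gamma^T(t_l-s)}\lambda_l .
\end{gather*}
Lemma \ref{lem:transfer} gives $\|R\xi_m\|\le Cm^{1/2}$ and $\|Y\xi_m\|\le C$. By the Weyl relations,
\[
\big|\omega_m(e^{i(Y+R)})-\omega_m(e^{iY})\big|\le\|R\xi_m\|+\tfrac12\big|[Y,R]\big|\le\|R\xi_m\|\big(1+\|Y\xi_m\|\big)\le Cm^{1/2}.
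\]
The $\gamma_j$ satisfy \eqref{eq:gamma}, so Lemmas \ref{lem:hawking} and \ref{lem:gauss} yield
\[
\omega_m(e^{iY})=\omega_m\Big(e^{i\sum_l\lambda_l\cdot e^{-m^2\Gamma t_l}Q(0)}\Big)\exp\Big(-\sum_jT_j|S_j|\,\|\gamma_j\|_2^2\Big)+O(m).
\]
The supremum and the total variation of $\psi$ are $O(m)$. Hence $\|\psi(\cdot+s)-\psi\|_2^2\le Cm^2|s|$. As $\eta$ is a probability density supported in $|s|\le2/m$, it follows that $\|\gamma_j\|_2=\|\psi_j\|_2+O(m^{1/2})$, where $\|\psi_j\|_2\le C$.

On the other hand, by It\^o's isometry the contribution of the noise in \eqref{eq:OU} to $\sum_l\lambda_l\cdot\mathsf q^{(m)}(m^2t_l)$ is a centred Gaussian variable with variance $\sum_j2T_j|S_j|\,\|\psi_j\|_2^2$. It is independent of the initial value, which completes the proof.
\end{proof}

If the initial distributions converge, then all finite-dimensional characteristic functions of $Q(\tau/m^2)$ converge to those of one Ornstein--Uhlenbeck process. The limit retains nothing else of the states. Furthermore, the averaged observable in Proposition \ref{prop:only} has a time derivative of norm $O(m^2)$. By Lemma \ref{lem:transfer} it tends to zero on $\xi_m$. So the symmetric part of the time-averaged quantum field strength is the Coulomb field of this random charge.

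Since $Q(0)$ has bounded second moments, the theorem also shows that $Q(t_m)$ converges in distribution to the stationary law of \eqref{eq:OU} whenever $m\to0$ and $m^2t_m\to\infty$. If all horizons have the same temperature $T$, this is the centred Gaussian law with covariance $T\Phi^{-1}$. For a Kerr black hole, with $\hbar$ restored, the variance is
\begin{equation}\label{eq:variance}
\frac{T}{\Phi}=\hbar\,\frac{r_+-r_-}{r_+}.
\end{equation}
For Schwarzschild it equals $\hbar$, whatever the mass of the black hole.

We can compare this with black hole thermodynamics. A Kerr--Newman black hole has horizon radius $r_Q=M+(M^2-a^2-Q^2/4\pi)^{1/2}$. At fixed mass and angular momentum, its Bekenstein--Hawking entropy is
\[
S_{\rm BH}(Q)=\frac\pi\hbar\big(r_Q^2+a^2\big)=S_{\rm BH}(0)-\frac{r_+}{r_+-r_-}\,\frac{Q^2}{2\hbar}+O(Q^4).
\]
To quadratic order, the weight $e^{S_{\rm BH}}$ is the Gaussian with variance \eqref{eq:variance}. Here we have derived that Gaussian from the dynamics, without assuming an ensemble.

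\section{Conclusion and Outlook}\label{sec:concl}

We have shown how Gauss' law for $m=0$ and the absence of Proca hair for $m>0$ are reconciled. The charge of a black hole is conserved for $t\ll m^{-2}$. It then relaxes at a rate given by $m^2$ times the area of the horizon divided by its capacitance. This proves the rate proposed in \cite{MG}, including its version with back reaction, and extends it to rotating and multiple black holes. In the quantum theory the charges become commutative as $m\to0$, but on the time scale $m^{-2}$ they are not constant. Hawking radiation of the longitudinal mode drives them to a Gaussian mixture of the charge sectors of Maxwell's theory.

Several questions remain. We assumed non-degenerate horizons and no external current. Our states are specified on a Cauchy surface through the bifurcation surface, and we have not treated collapsing stars. Definition \ref{def:regular} asks for less than the Hadamard condition at short distances, but it requires uniformity in $m$ and at infinity, and we have not compared the two in detail. On Kerr spacetime we have no result for observables that are not axisymmetric. Finally, we included the back reaction only classically and in spherical symmetry. It would be interesting to know whether a combination of Theorems \ref{thm:nonlinear} and \ref{thm:quantum} produces the weight $e^{S_{\rm BH}}$ beyond quadratic order.

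\appendix
\section{Additional Lemmas}\label{app:lemmas}

\begin{lemma}\label{lem:density}
For fixed $m$, smooth data with compact support in $\Sigma$ are dense in the space of all data with $\|u\|<\infty$, where $\curl\bA$ and $\dv\bE$ are taken in the weak sense.
\end{lemma}
\begin{proof}
View $\bA$ as a one-form and $\bE$ as a two-form. The norm is then equivalent to the $L^2(N\,d\mathrm{vol})$-norm of these forms and their exterior derivatives. A cut-off at infinity reduces us to bounded supports. Let $\Theta_s$, $s\ge0$, be the flow of a compactly supported vector field on $\widetilde\Sigma$ which equals $\nu$ near the horizons. For small $s$ we have $N\le CN\circ\Theta_s$ on $\Sigma$. So the pull-backs $\Theta_s^*$ are uniformly bounded, and hence converge strongly to the identity as $s\to0$. They also commute with $d$. For $s>0$ the pulled back forms and their exterior derivatives are square integrable on a neighbourhood of $\overline\Sigma$ in $\widetilde\Sigma$. By mollification we may therefore assume the data to be smooth on $\overline\Sigma$. Finally we multiply by $\theta_0(y/k)$ and let $k\to\infty$, using $\int N|\nabla\theta_0(y/k)|^2=O(k^{-1})$.
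\end{proof}

Let $\mathcal W_0$ be the completion of $C_0^\infty(\Sigma)$ in the norm $(\int N^{-1}|\nabla\phi|^2)^{1/2}$.

\begin{lemma}\label{lem:dirichlet}
The elements $\phi_0$ of $\mathcal W_0$ are functions with $\int\phi_0^2x^{-3}<\infty$ on the collars and $\int\phi_0^2r^{-2}<\infty$ on the end. Every $\phi\in H^1_{\rm loc}(\Sigma)$ with $\int N^{-1}|\nabla\phi|^2<\infty$ is uniquely of the form $c_0+\sum_jc_j\chi_j+\phi_0$, with constants $c_0,\dots,c_n$ and $\phi_0\in\mathcal W_0$.
\end{lemma}
\begin{proof}
We use Hardy's inequality in $\R^3$, and the inequality $\int_0^{x_0}F^2x^{-3}dx\le\int_0^{x_0}F'^2x^{-1}dx$ for $F(0)=0$. These give the first claim, and hence uniqueness. A function $\phi$ as in the statement has a trace in $L^2(S_j)$. As $\int dx/x$ diverges, its tangential gradient tends to zero in $L^2(S_j)$ along a sequence $x\to0$, so the trace is constant. On the end, finiteness of the Dirichlet integral gives a constant $c_0$ with $\int(\phi-c_0)^2r^{-2}<\infty$. After we subtract these constants, both weighted integrals are finite. Cut-offs on the scales $x\to0$ and $r\to\infty$ then converge in norm.
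\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:coulomb} in the static case]
Let $\hat\phi_j$ minimize $\int N^{-1}|\nabla\phi|^2$ on $\chi_j+\mathcal W_0$, so that $\dv(N^{-1}\nabla\hat\phi_j)=0$. The capacitance matrix
\[
\mathcal C_{jk}=\int N^{-1}\nabla\hat\phi_j\cdot\nabla\hat\phi_k=\int N^{-1}\nabla\hat\phi_j\cdot\nabla\chi_k
\]
is positive definite by Lemma \ref{lem:dirichlet}. Its entries are the fluxes of $-N^{-1}\nabla\hat\phi_j$ through $S_k$. We put $\Phi=\mathcal C^{-1}$, $\phi_i=\sum_j\Phi_{ij}\hat\phi_j$, $\bE_i=-N^{-1}\nabla\phi_i$ and $\bA_i=0$.

Interior elliptic estimates on annuli show that $\phi_i\to0$ at infinity. For large $r$ the function $r^{-1}-r^{-3/2}$ is a supersolution. Thus $\phi_i=O(r^{-1})$, and interior estimates give $\nabla\phi_i=O(r^{-2})$.

For the regularity at $S_j$, consider the Riemannian metric $N^2ds^2+h$, where $s$ has period $2\pi/\kappa_j$. By the parity assumptions it extends smoothly to $x=0$, with $(x,\kappa_js)$ as polar coordinates. For $x>0$ the one-form $\alpha=(\phi_i-\Phi_{ij})\,ds$ satisfies $\delta\alpha=0$ and $\delta d\alpha=0$. By Lemma \ref{lem:dirichlet}, $\alpha/x$ is square integrable. Cutting off a test form in $x<\varepsilon$ changes the pairing of $\alpha$ with its Laplacian by at most $C\|\alpha/x\|_{L^2(x<\varepsilon)}$, which tends to zero. So $\alpha$ is weakly harmonic across $x=0$, and hence smooth. Up to sign, the components of $d\alpha$ in an orthonormal polar frame are those of $\bE_i$. Therefore $\bE_i$ and $\phi_i$ are smooth on $\overline\Sigma$.
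\end{proof}

\section{Proof of the energy estimate (\ref{eq:energy})}\label{app:energy}

Only the Kerr case needs a proof. The equation $\mathrm{Ric}(Z,Z)=0$ reads
\begin{equation}\label{eq:ricci}
\dv\big(NX^{-1}\nabla X\big)=-N^{-1}X|\nabla\Omega|^2 .
\end{equation}
Prabhu and Wald \cite{PW} used this identity to prove that the energy of axisymmetric Maxwell fields is positive. For symmetric $\bA$, the function $\psi=\bA\cdot Z/X$ is smooth, and $|\bB|^2\ge X^{-1}|\nabla(X\psi)|^2$. By \eqref{eq:ricci},
\begin{align*}
NX^{-1}|\nabla(X\psi)|^2&=NX|\nabla\psi|^2+NX^{-1}\nabla X\cdot\nabla(X\psi^2)\\
&=NX|\nabla\psi|^2+\dv(N\psi^2\nabla X)+N^{-1}|K\bA|^2 .
\end{align*}
Consequently
\begin{equation}\label{eq:PW}
\int N|\bB|^2\ge\int NX|\nabla\psi|^2+\int N^{-1}|K\bA|^2 .
\end{equation}
To obtain $\lambda<1$ we bound the last integral by the preceding one. We have $N\,d\mathrm{vol}=\rho^2\sin\vartheta\,dr\,d\vartheta\,d\varphi$ and $|K|\le CN/r$, and $X$ is comparable to $r^2\sin^2\vartheta$. Hence
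\begin{align*}
\int N^{-1}|K\bA|^2&\le C\int r^2\psi^2\sin^3\vartheta\,dr\,d\vartheta\,d\varphi,\\
\int NX|\nabla\psi|^2&\ge c\int r^2\Delta(\partial_r\psi)^2\sin^3\vartheta\,dr\,d\vartheta\,d\varphi .
\end{align*}
At fixed angles,
\[
\int_{r_+}^\infty r^2\psi^2dr=-\frac23\int_{r_+}^\infty(r^3-r_+^3)\,\psi\,\partial_r\psi\,dr\le2\int_{r_+}^\infty r^2(r-r_+)\,|\psi\,\partial_r\psi|\,dr .
\]
Since $(r-r_+)^2\le\Delta$, the Cauchy--Schwarz inequality gives $\int r^2\psi^2dr\le4\int r^2\Delta(\partial_r\psi)^2dr$. Together with \eqref{eq:PW} this proves \eqref{eq:energy}. It follows that $|2\int\bE\cdot K\bA|\le\lambda\|u\|^2$. The conserved energy therefore lies between $(1-\lambda)\|u\|^2$ and $(1+\lambda)\|u\|^2$, which gives the remaining claims of Lemma \ref{lem:energy}.\qed

\end{document}
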